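\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ad}{\mathsf a}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{The green number of random regular directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the game Seepage, an intruder descends a directed acyclic graph (DAG) while a defender protects vertices at a fixed rate. The green number $g_j$ is the least rate that keeps the intruder out of layer $j$. We sharpen and extend the theorem of Bonato, Mitsche and Pra\l{}at on the random $d$-regular DAG whose layers are drawn from sets of size $n$. Let $\ell=\log_{d-1}n$. Between depths $\ell/2$ and $\ell$ we find the second-order term of $g_j$. It is an explicit step function of $j/\ell$, and it equals $-(2+o(1))/(\ell-j)$ when $1\ll\ell-j\ll\ell$. Beyond depth $\ell$, where no lower bound was known, we show that $g_j$ stays bounded away from zero for all $j=o(n)$, and we determine it asymptotically for large $d$. There it oscillates between about $\sqrt{d\ln d}$ and about $d/2$, according to the fractional part of $\ell$.
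\end{abstract}

\section{Introduction}

A message sent from the top of a hierarchical network passes from one rank to the next, and someone who wants to stop it can usually disable only a few nodes while it makes one step. The game \emph{Seepage} of Clarke, Finbow, Fitzpatrick, Messinger and Nowakowski~\cite{CFFMN} models this situation. One player, the \emph{sludge}, walks down a DAG from its source. After each step the other player, the \emph{greens}, protects some vertices, which the sludge may never enter. The sludge wins by reaching a sink.

Bonato, Mitsche and Pra\l{}at~\cite{BMP} studied the game on random layered DAGs, with the $j$th layer as the set of sinks. They allowed fractional rates of protection and called the critical rate the \emph{green number} $g_j$. Put $\ell=\log_{d-1}n$, and let $\omega\to\infty$. Their main theorem~\cite[Theorem~3.1]{BMP} says that, with probability tending to one, the random $d$-regular DAG satisfies $g_1=d$, $g_j=d-2+1/j$ for fixed $j\ge2$, and
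\begin{align*}
g_j&=d-2+o(1) &&\text{if }\ \omega\le j\le \ell-\omega\log\log n,\\
g_j&\ge d-2-1/s &&\text{if }\ j\le \ell-\tfrac52s\log_2\log n+\log_{d-1}\log n-O(1),\\
g_j&\le d-2-1/s &&\text{if }\ s\ge4\text{ and }j\ge\ell+C_s,
\end{align*}
where $s$ is a positive integer. (The first line is stated in~\cite{BMP} without the $o(1)$. Theorem~\ref{thm:shallow} shows that this term is needed.) We know of no later improvement. The theorem leaves open how close $g_j$ is to $d-2$, where it departs from $d-2$, and how large it is once $j>\ell$.

Games on random trees, such as those in~\cite{ALMSZ,HM,Vilkas}, can be analysed by recursion because different subtrees are independent. The recursion relevant here is the one of Pakes and Dekking~\cite{PD} for $k$-ary subtrees of a branching process. It describes Seepage when the greens protect only neighbours of the sludge. In a DAG they may do better, since one distant vertex can lie below several of the sludge's options. We control such moves with a potential function. Its use follows Erd\H{o}s and Selfridge~\cite{ES}, and the device of uncrossing extremal sets that are forced to be small is borrowed from Friedman and Pippenger~\cite{FP}. Local sparsity, which drives the argument, was used for an evader in a random graph in~\cite{FKL}.

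The aim of this article is to answer the three questions above. The game and the model are defined in Section~\ref{sec:def}, and the results are stated in Section~\ref{sec:main}. Theorem~\ref{thm:shallow}, on sinks above depth $\ell$, is proved in Section~\ref{sec:shallow}. Theorem~\ref{thm:deep}, on deeper sinks, is proved in Section~\ref{sec:deep}. We do not treat the power law model of~\cite{BMP}.

Throughout, $d\ge3$ is fixed, $b=d-1$ and $\ell=\log_bn$. Edges and degrees are counted with multiplicity. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.

\section{Definitions}\label{sec:def}

Let $G$ be a DAG with layers $L_0,L_1,\dots$, where $L_0$ consists of the source and every edge goes from a layer to the next one. Fix an integer $j\ge1$ and a real $c>0$, and put
\[
c_t=\lfloor ct\rfloor-\lfloor c(t-1)\rfloor .
\]
The sludge starts at the source. When he is in $L_t$, the greens protect $c_{t+1}$ further vertices not yet visited, and he then moves to an unprotected out-neighbour. He wins if he reaches $L_j$, and loses if he is stuck earlier. The green number $g_j$ is the infimum of the rates $c$ at which the greens win. Clearly $g_{j+1}\le g_j$. Moves cannot be saved for later, so we do not assume that the outcome is monotone in $c$. Our lower bounds treat all smaller rates at once.

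A \emph{requirement} is a sequence $k_0,\dots,k_{j-1}$ of positive integers. Given a requirement, all vertices of $L_j$ are \emph{good}, and a vertex of $L_t$ with $t<j$ is good if at least $k_t$ of its out-edges end at good vertices. We will often use the following fact:
\begin{equation}\label{greedy}
\text{if $k_t=c_{t+1}+1$ for all $t$ and the source is not good, the greens win.}
\end{equation}
Indeed, they can always protect all good out-neighbours of the sludge. Let $\kappa_j$ be the largest $k$ such that the source is good for the constant requirement $k$. (If $L_j=\emptyset$, set $\kappa_j=g_j=0$.)

\subsection{Random DAG model}
Take disjoint sets $S_1,S_2,\dots$ of size $n$. Once $L_t$ is known, each $v\in L_t$ sends $\max\{d-\deg^-(v),0\}$ numbered edges to independent uniformly random points of $S_{t+1}$. The points that are hit form $L_{t+1}$. This is the \emph{random $d$-regular DAG} of~\cite{BMP}. As there, a vertex is \emph{bad} if its in-degree is at least $2$.

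Let $e_t$ be the number of edges into $L_t$, so that $e_t\le m_t:=db^{t-1}$. The \emph{profile} is the list of all in-degrees. Outcomes with the same profile are equally likely. Hence, given the profile, the edges between consecutive layers are independent uniformly random matchings of out-stubs to in-stubs.

Let $\T$ be the ordered tree whose root has $d$ children and whose other nodes have $b$ children. Its nodes are called \emph{addresses}. An address of depth $t$ is a sequence of $t$ edge numbers. It describes a walk from the source, provided that the edges exist.

\section{Main results}\label{sec:main}

\subsection{Shallow sinks}
For $i\ge0$, let
\[
h_i=i+3-2^{-i},\qquad x_i=\frac{i+1}{h_i}.
\]
The sequence $(x_i)=(\frac12,\frac47,\frac{12}{19},\frac{32}{47},\dots)$ increases to $1$, since $1/x_i-1$ is the average of $1,\frac12,\dots,2^{-i}$. For $\ell/2\le y<\ell$, let $I(y)$ be the largest $i$ with $x_i\ell\le y$, and put $\sigma(y)=\ell/h_{I(y)}$.

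\begin{theorem}\label{thm:shallow}
For every $d\ge3$ and $\eps>0$ there is $K=K(d,\eps)$ such that, for large $n$ and each $j$, the following holds with probability at least $1-\eps$.
\begin{enumerate}
\item If $2\le j\le\ell/2-K$, then $g_j=d-2+1/j$.
\item If $\ell/2+K\le j\le\ell-4K$, then $g_j=d-2-1/s_j$, where
\[
\sigma(j+K)-K\ \le\ s_j\ \le\ \sigma(j-K)+K .
\]
\end{enumerate}
\end{theorem}

Part (i) follows from the argument of~\cite{BMP} and is included for completeness. Part (ii) has the following consequences.

\begin{corollary}\label{cor}
Let $d\ge3$ and $j=j(n)$.
\begin{enumerate}
\item If $j/\ell\to x\in(x_i,x_{i+1})$, then a.a.s.\ $g_j=d-2-(h_i+o(1))/\ell$.
\item If $j/\ell\to1$ and $\ell-j\to\infty$, then a.a.s.\ $g_j=d-2-(2+o(1))/(\ell-j)$.
\item If $j\to\infty$, then $g_j\to d-2$ in probability if and only if $\ell-j\to\infty$.
\end{enumerate}
\end{corollary}

Thus $\ell(d-2-g_j)$ climbs a staircase with heights $2,\frac72,\frac{19}4,\frac{47}8,\dots$. The $\log\log n$ terms in the theorem of~\cite{BMP} disappear, and part (iii) gives the exact range in which $g_j=d-2+o(1)$.

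\subsection{Deep sinks}
Let $\hat\ell$ be the integer nearest to $\ell$, and put
\[
z=\frac{b^{\hat\ell}}n\in[b^{-1/2},b^{1/2}],\qquad
\Gamma=d\min\{e^{-z},1-e^{-z}\}+\sqrt{d\ln d}.
\]

\begin{theorem}\label{thm:deep}
Let $d\ge3$ and $j=o(n)$.
\begin{enumerate}
\item A.a.s.\ $\kappa_j-1-o(1)\le g_j\le\kappa_j$.
\item There is a constant $a_d>0$ such that a.a.s.\ $g_j\ge a_d$.
\item There is a constant $C_d$ such that if $j\ge\ell+C_d$, then a.a.s.\ $g_j\le d/2-1$.
\item For every $\eta>0$ there is $d_0$ such that if $d\ge d_0$ and $j\ge\ell+4$, then a.a.s.
\[
(1-\eta)\Gamma\le g_j\le(1+\eta)\Gamma .
\]
\end{enumerate}
\end{theorem}

Part (i) says that protecting distant vertices lowers the required rate by at most $1+o(1)$. The range in (ii) is essentially best possible: at rate $n/j$ the greens can protect all of $L_j$, so $g_j\le n/j$. Part (iii) improves the last bound quoted from~\cite{BMP} for every $d\ge3$.

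By (iv), for large $d$ the green number has no limit as $n\to\infty$. It is about $d/2$ along values of $n$ with $z\to\ln2$, and about $\sqrt{d\ln d}$ along those with $z\to\sqrt b$. In particular, the constant $1/2$ in (iii) is optimal.

\section{Proofs for shallow sinks}\label{sec:shallow}

We begin with three short lemmas. Call an edge a \emph{repeat} if its endpoint was hit by an earlier edge. The number of repeats into $L_t$ is $R_t=e_t-|L_t|$. Let $\beta_t$ be the proportion of the edges into $L_t$ that end at bad vertices, so that $\beta_te_t\le2R_t$. These quantities depend only on the profile.

\begin{lemma}\label{lem:repeats}
Let $A\ge2$. With probability at least $1-10/A$, we have $R_t\le Am_t^2/n$ for all $1\le t\le\ell-1$. On this event, if $b^K\ge6A$ and $t\le\ell-K$, then
\[
e_t\ge m_t/2\qquad\text{and}\qquad\beta_t\le6Ab^{t-\ell}.
\]
\end{lemma}

\begin{proof}
The variable $R_t$ is dominated by $\Bin(m_t,m_t/n)$, whose mean $\nu_t=m_t^2/n$ grows by a factor $b^2\ge4$ in each layer. If $\nu_t\le1/A$, we use $\Prob(R_t>0)\le\nu_t$. Otherwise Chebyshev's inequality gives $\Prob(R_t>A\nu_t)\le1/((A-1)^2\nu_t)$. The two geometric series sum to at most $2/A$ and $8/A$.

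A vertex of in-degree $1$ has $b$ out-edges, so $e_{t+1}\ge b(e_t-2R_t)$. Hence $e_t/m_t\ge1-2A\sum_{u<t}m_u/n\ge1-2Am_t/n$. Both claims follow, since $m_t/n\le\frac32b^{t-\ell}$.
\end{proof}

\begin{lemma}\label{lem:square}
If non-negative numbers satisfy $u_i\le a_i+u_{i+1}^2$ for $0\le i\le r$, and $u_{r+1}=0$, then $u_0\le\max_{0\le i\le r}(4a_i)^{2^i}$.
\end{lemma}

\begin{proof}
Iterate the inequality $2u_i\le\max\{4a_i,(2u_{i+1})^2\}$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $H$ be a set that contains the source and no bad vertex. If every vertex of $H\cap L_t$ with $t<j$ has at least $c_{t+1}+1$ out-neighbours in $H$, then the sludge wins.
\end{lemma}

\begin{proof}
The set $H$ induces a forest. The sludge keeps the subtree rooted at his position free of protected vertices. This is possible because $c_{t+1}$ new vertices meet at most $c_{t+1}$ of the disjoint subtrees rooted at his children.
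\end{proof}

For the rest of the section we take $A=100/\eps$ and let $K$ be sufficiently large in terms of $d$ and $A$.

\begin{proof}[Proof of Theorem~\ref{thm:shallow}(i)]
On the event of Lemma~\ref{lem:repeats}, $R_t=0$ for all $t\le j$, so the game is played on a tree. If $c<d-2+1/j$, then $c_t\le b-1$ for all $t\le j$, and Lemma~\ref{lem:tree} applies. If $c=d-2+1/j$, then $c_j=b$, and the greens stop the sludge in $L_{j-1}$.
\end{proof}

Now let $c=b-1-1/s$ with $s\ge1$ real, and put $\tau_i=\lfloor is\rfloor$ for $i\ge0$. Then $c_{t+1}=b-2$ if $t$ is one of the $\tau_i$, and $c_{t+1}=b-1$ otherwise. We call the layers $\tau_i$ \emph{forks}. Consecutive forks are $\lfloor s\rfloor$ or $\lfloor s\rfloor+1$ apart. As observed in~\cite{BMP}, the greens can steer the sludge between forks, while at a fork he has a choice. So they need a binary tree of steered paths, all ending at bad vertices. We locate the threshold for such a tree.

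The definition of $I=I(y)$ gives
\begin{equation}\label{sigma}
(2-2^{-I-1})\frac{h_I}{h_{I+1}}<\frac{\ell-y}{\sigma(y)}\le2-2^{-I}.
\end{equation}

\begin{proof}[Proof of the lower bound on $g_j$ in Theorem~\ref{thm:shallow}(ii)]
Let $I=I(j+K)$ and $s_0=\ell/h_I-K$. By~\eqref{sigma}, $s_0\ge K/2\ge1$. Condition on a profile in the event of Lemma~\ref{lem:repeats}. We will find a set $H$ as in Lemma~\ref{lem:tree} for all $s\in[1,s_0]$ simultaneously. The set found for $s=1$ also serves for all $c\le b-2$, so this gives $g_j\ge b-1-1/s_0$.

Call an address \emph{dead} if its walk ends at a bad vertex and meets no bad vertex earlier. For every set $W$ of addresses,
\begin{equation}\label{dead}
\Prob(\text{all addresses in $W$ are dead})\le\prod_{\ad\in W}\beta_{\mathrm{depth}(\ad)} .
\end{equation}
To see this, reveal the matchings from the top. Distinct addresses of depth $t$ whose walks have avoided bad vertices so far use distinct out-stubs of $L_{t-1}$. Any $r$ given out-stubs are all matched to bad vertices with probability at most $\beta_t^r$. We call the right side of~\eqref{dead} the \emph{weight} of $W$.

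Given $s$, we define \emph{lost} addresses from depth $j$ upwards. A dead address is lost. An address of depth $t<j$ is also lost if $t$ is not a fork and it has a lost child, or if $t$ is a fork and it has two lost children. Suppose that no address of depth $1$ is lost. Consider the addresses that can be reached from the root without entering a lost address. The endpoints of their walks form the required set $H$.

Fix an integer $m$ with $1\le m\le s_0$. Let $\ad$ be an address of depth $t\le j$, where $im<t\le i(m+1)+1$. An \emph{$i$-witness at $\ad$} is one of the following:
\begin{itemize}
\item[(a)] a single descendant of $\ad$ (possibly $\ad$ itself), of depth at most $\min\{t+m,j\}$;
\item[(b)] the union of $(i+1)$-witnesses at two distinct children of a descendant of $\ad$ of depth $t+m-1$ or $t+m$.
\end{itemize}
This definition involves $m$ but not $s$. Suppose that $\lfloor s\rfloor=m$ and that an address of depth $\tau_i+1$ is lost. Following lost children downwards, we find an $i$-witness at that address all of whose elements are dead.

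Let $Z_i$ be the maximum over $\ad$ of the total weight of the $i$-witnesses at $\ad$, with $Z_i=0$ if $im\ge j$. Put
\[
r_i=\min\{m+1,\,j-im\},\qquad t_i=\min\{j,\,(i+1)(m+1)\}.
\]
There are at most $b^{r_i}$ witnesses of type (a), each of depth at most $t_i$. In type (b) there are at most $b^{m+2}$ choices for the two children. Therefore
\[
Z_i\le6Ab^{r_i+t_i-\ell}+b^{m+2}Z_{i+1}^2 .
\]
Lemma~\ref{lem:square}, applied to $u_i=b^{m+2}Z_i$, gives
\begin{equation}\label{Z0}
Z_0\le\max_{i:\ im<j}\bigl(24Ab^{2+E_i}\bigr)^{2^i},\qquad E_i=(1-2^{-i})m+r_i+t_i-\ell .
\end{equation}

Put $y_i=s_0$ for $i\le I$, and $y_i=j/(i+1)$ for $i>I$. We claim that
\begin{equation}\label{Ei}
E_i\le1-K-|m-y_i|/2 .
\end{equation}
If $i\le I$, then $E_i\le h_I(m+1)-\ell=-h_I(K-1+s_0-m)$, which suffices. If $i>I$, then $x_i\ell>j+K$, and so
\[
j-\ell+(2-2^{-i})y_i=j/x_i-\ell\le-K .
\]
When $m\le y_i$, the bounds $r_i\le m+1$ and $t_i\le j$ give $E_i\le1-K-(y_i-m)$. When $m>y_i$, we use $r_i\le j-im=y_i-i(m-y_i)$ instead, and obtain $E_i\le-K-(i-1+2^{-i})(m-y_i)$. Since $i\ge1$, this proves~\eqref{Ei}.

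Let $\gamma=24Ab^{3-K}\le1/2$. By~\eqref{dead}--\eqref{Ei}, the probability that some address of depth $1$ is lost for some $s\in[1,s_0]$ is at most
\[
d\sum_{i\ge0}\gamma^{2^i}\sum_mb^{-|m-y_i|/2}\le14d\gamma .
\]
This is less than $\eps/10$ for large $K$.
\end{proof}

\begin{proof}[Proof of the upper bound on $g_j$ in Theorem~\ref{thm:shallow}(ii)]
This time let $I=I(j-K)$ and $s=\ell/h_I+K/(I+1)$. Then
\begin{equation}\label{schoice}
(I+1)s\le j,\qquad h_Is\ge\ell+K,\qquad s\ge K,
\end{equation}
where the last inequality follows from~\eqref{sigma}. We use the requirement $k_t=c_{t+1}+1$ for $c=b-1-1/s$. By~\eqref{greedy}, it suffices to show that the source is unlikely to be good. Let $T=\tau_{I+1}-1<j$. Neither $T-1$ nor $T$ is a fork.

We first couple the graph with independent variables on $\T$. Expose the edges one at a time, layer by layer. The root \emph{owns} the source. Suppose that $\ad$ owns $v$. If the $r$th out-edge of $v$ exists and is not a repeat, then the $r$th child of $\ad$ owns its endpoint. Given the past, an edge into $L_t$ is a repeat with probability at most $p_t=m_t/n$. Using extra randomness, we can thus define independent Bernoulli variables $\xi_\ad$ for the addresses of depths $1,\dots,T-1$. The variable $\xi_\ad$ has mean $p_t$ at depth $t$, and equals $1$ whenever the edge belonging to $\ad$ exists and is a repeat.

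Next expose the first out-edges of the vertices of $L_{T-1}$. Let $p=b^{T-1-\ell}/4$, and let $\mathcal A$ be the event that these edges hit at least $pn$ vertices. They hit at least $e_T/b-R_T$ vertices, so $\mathcal A$ contains the event of Lemma~\ref{lem:repeats} when $K$ is large. Now expose the second out-edges. On $\mathcal A$, each of them independently lands on a vertex hit by a first edge with probability at least $p$. So there are Bernoulli variables $\zeta_\ad$ of mean $p$ at depth $T-1$, independent of each other and of the $\xi_\ad$, with the following property. If $\mathcal A$ holds, $\zeta_\ad=1$, and $\ad$ owns a vertex with $b$ out-edges, then its second out-edge ends at a bad vertex.

An address of depth $T-1$ is a \emph{trap} if $\xi_\ad=0$ and $\zeta_\ad=1$. An address of depth $1\le t<T-1$ is a trap if $\xi_\ad=0$ and at least one of its children is a trap (at least two if $t$ is a fork).

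On $\mathcal A$, a vertex owned by a trap is not good. At depth $T-1$ this holds because a bad vertex of $L_T$ has at most $b-1$ out-edges, and so is not good. Higher up, each child that is a trap corresponds either to a missing edge or, by induction, to an edge whose endpoint is not good. In particular, on $\mathcal A$ the source is not good if all $d$ addresses of depth $1$ are traps.

Let $q_t$ be the probability that an address of depth $t$ is a trap, and let $o_t=1/q_t-1$. Put $P=\sum_{t<T}p_t=O(b^{-K})$, so that $\prod_{t<T}(1-p_t)\ge1/2$. If $t<T-1$ is not a fork, then $q_t=(1-p_t)(1-(1-q_{t+1})^b)$. By Bernoulli's inequality,
\[
o_t\le\frac{p_t+o_{t+1}/b}{1-p_t}.
\]
Across $r$ consecutive such layers this gives $o_t\le2P+2b^{-r}o_{t+r}$. At a fork, $q_t\ge q_{t+1}^2/2$, and so $o_t\le4(1+o_{t+1}^2)$. Finally, $o_{T-1}\le2/p$.

Write $W_i=o_{\tau_i+1}$, $\alpha=8b^{2-s}$ and $\delta=2P+\alpha=O(b^{-K})$. With $C,C'$ depending only on $d$, we have shown that
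\[
W_i\le\delta+\alpha W_{i+1}^2\quad(i<I),\qquad W_I\le\delta+Cb^{\ell-(I+2)s}.
\]
Lemma~\ref{lem:square}, applied to $u_i=\alpha W_i$, gives
\[
\alpha W_0\le\max\Bigl\{8\alpha\delta,\ \bigl(C'b^{\ell-(I+3)s}\bigr)^{2^I}\Bigr\}.
\]
Since $1/\alpha\le b^s=(b^{2^{-I}s})^{2^I}$, it follows from~\eqref{schoice} that
\[
W_0\le\max\Bigl\{8\delta,\ \bigl(C'b^{\ell-h_Is}\bigr)^{2^I}\Bigr\}=O(b^{-K}).
\]
As $1-q_1\le W_0$, the greens win with probability at least $1-10/A-dW_0\ge1-\eps/2$. When they do, $s_j\le s\le\sigma(j-K)+K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is immediate. Part (ii) follows from~\eqref{sigma}, whose two bounds tend to $2$ as $I\to\infty$.

For (iii), suppose first that $\ell-j\to\infty$. Then $g_j$ lies between its values at depths $\min\{j,\lfloor\ell/3\rfloor\}$ and $\max\{j,\lceil\ell-\sqrt\ell\,\rceil\}$, and both tend to $d-2$. Conversely, suppose that $j\ge\ell-k$ along a subsequence, with $k$ fixed. Apply Theorem~\ref{thm:shallow}(ii) with $\eps=1/2$ at depth $j'=\lfloor\ell-\max\{k,4K\}\rfloor$. By~\eqref{sigma}, $\sigma(j'-K)$ is bounded. So with probability at least $1/2$, $g_j\le g_{j'}\le d-2-\Omega(1)$.
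\end{proof}

\section{Proofs for deep sinks}\label{sec:deep}

Below depth $\ell$ a positive proportion of the vertices are bad, and the sludge can no longer stay in a tree. The following deterministic lemma replaces Lemma~\ref{lem:tree}. We write $e(A)$ for the number of edges inside $A$, and $e(v,A)$ for the number of edges from $v$ to $A$.

\begin{lemma}\label{lem:potential}
Let $w\ge1$ be an integer, $\delta=d^{-w}/3$ and $N_0=2(cj+d)/\delta$. Let $N\ge(d+1)(N_0+1)$ be an integer. Suppose that $G$ has out-degrees at most $d$, and that
\begin{itemize}
\item[(a)] the layers $L_t$ with $t\le2/\delta+2$ induce a tree;
\item[(b)] $e(A)\le(1+\delta/2)|A|$ for all $A\subseteq L_0\cup\dots\cup L_j$ with $|A|\le N$.
\end{itemize}
Suppose also that the source is good for a requirement in which $k_t\ge c_{t+1}+1$ for all $t$, and any $w$ consecutive indices include one with $k_t\ge c_{t+1}+2$. Then the sludge wins.
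\end{lemma}

\begin{proof}
Let $\Pi$ be the current set of protected vertices, so $|\Pi|\le cj$. Put
\[
F(A)=e(A)+|A\cap\Pi|-(1+\delta)|A| .
\]
This function is supermodular, that is, $F(A\cup B)+F(A\cap B)\ge F(A)+F(B)$. Let $\mathcal U_t$ be the family of subsets of $L_{t+1}\cup\dots\cup L_j$ with fewer than $N$ elements. For $v\in L_t$, define
\[
M_t=\max_{A\in\mathcal U_t}F(A),\qquad
\varphi(v)=\max_{A\in\mathcal U_t}\bigl(F(A)+e(v,A)\bigr)-M_t\ \ge0 .
\]
Both maxima are non-negative, and (b) gives $F(A)\le|\Pi|-\delta|A|/2$. Hence every maximizer has at most $N_0$ elements. Protecting one more vertex raises $\varphi(v)$ by at most $1$.

At the start of the game $\Pi=\emptyset$, and we check that $\varphi(v)=0$ for the source $v$. We need $e(A\cup\{v\})\le(1+\delta)|A|$ for all $A\in\mathcal U_0$. If $|A|\ge2/\delta+1$, this follows from (b). Otherwise the component of $v$ in $A\cup\{v\}$ is a tree by (a), and (b) applies to the other components.

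For a vertex $u$, let $\psi(u)=\varphi(u)+1$ if $u\in\Pi$, and $\psi(u)=\varphi(u)$ otherwise.

\smallskip
\noindent\emph{Claim.} Choose $k$ out-edges of a vertex $v\in L_t$, where $t<j$. If $\varphi(v)<k$, then one of them ends at a vertex $u$ with $\psi(u)\le\varphi(v)/k+\delta$.

\smallskip
\noindent\emph{Proof of the claim.} Otherwise there is $y$ with $\varphi(v)/k<y\le1$ such that $\psi(u)\ge y+\delta$ for all the endpoints $u$. Let $A_0\in\mathcal U_t$ maximize $F$. For each endpoint $u\notin A_0$, let $A_u\in\mathcal U_{t+1}$ maximize $F(A)+e(u,A)$. Then
\[
F(A_u\cup\{u\})=M_{t+1}+\psi(u)-1-\delta\ge M_{t+1}+y-1 .
\]
Start with $B=A_0$, and add the sets $A_u\cup\{u\}$ to $B$ one at a time, once for each such $u$. The size of $B$ stays below $N$. Just before the step for $u$ we have $u\notin B$. So $B\cap(A_u\cup\{u\})$ belongs to $\mathcal U_{t+1}$, and its $F$-value is at most $M_{t+1}$. By supermodularity, the step lowers $F(B)$ by at most $1-y$. At the end $B$ contains all the endpoints, and so
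\[
\varphi(v)\ge F(B)+e(v,B)-M_t\ge k-k(1-y)=ky .
\]
This contradiction proves the claim.

\smallskip
The sludge moves only along good vertices. At a good vertex of $L_t$ he applies the claim, after the greens' move, to $k_t\le d$ out-edges that end at good vertices. Let $1-y_t$ be the value of $\psi$ at his vertex when he enters $L_t$. Then $y_0=1$, and his move into $L_t$ is legal if $y_t>0$. While $y_t>0$, the greens' move leaves $\varphi\le1-y_t+c_{t+1}<k_t$, so the claim applies and gives
\[
y_{t+1}\ge\frac{y_t+k_t-c_{t+1}-1}{k_t}-\delta .
\]
Thus $y_{t+1}\ge y_t/d-\delta$ at every step, and $y_{t+1}\ge1/d-\delta$ at least once in any $w$ consecutive steps. By induction, $y_t\ge d^{-w}-2\delta>0$ for all $t\le j$.
\end{proof}

Condition (a) holds a.a.s.\ by Lemma~\ref{lem:repeats}. The next lemma gives condition (b) whenever $w$ is fixed, $c\le d$ and $j=o(n)$.

\begin{lemma}\label{lem:sparse}
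For every $\delta>0$ there is $\gamma>0$ such that if $j=o(n)$, then a.a.s.\ $e(A)\le(1+\delta)|A|$ for all $A\subseteq L_0\cup\dots\cup L_j$ with $|A|\le\gamma n$.
\end{lemma}

\begin{proof}
Place the source in a set $S_0$ of size $n$, and give every point of every $S_t$ exactly $d$ independent random edges into $S_{t+1}$. Our DAG can be realized as a subgraph of this one, so we work with the larger graph. It is enough to consider connected sets.

A connected set of size $m$ that violates the bound contains a spanning tree and $r+1$ further edges, where $r=\lfloor\delta m\rfloor+1$. There are at most $(8d)^m$ rooted trees on $m$ vertices with oriented and numbered edges. Each has at most $(j+1)n^m$ placements, and a placement is present with probability at most $n^{-(m-1)}$. The further edges can be chosen in at most $2^{dm}$ ways, and each lands in the set with probability at most $m/n$. With $C=8d2^d$, the expected number of violations of size $m$ is therefore at most
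\[
(j+1)\,m\,C^m(m/n)^r .
\]
The terms with $m<2/\delta$ sum to $O(j/n)$. If $2/\delta\le m\le\gamma n$, then $(m/n)^r\le(m/n)\gamma^{\delta m/2}$. These terms also sum to $O(j/n)$ once $C\gamma^{\delta/2}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}(i)]
The upper bound is~\eqref{greedy} with $c=\kappa_j$. For the lower bound, fix $w$ and let $c\le\kappa_j-1-1/w$. Then $c_t\le\kappa_j-1$ for all $t$. Any $w$ consecutive values of $c_t$ sum to less than $cw+1\le(\kappa_j-1)w$, so one of them is at most $\kappa_j-2$. By Lemmas~\ref{lem:potential} and~\ref{lem:sparse}, a.a.s.\ the sludge wins for all these $c$. Since $w$ is arbitrary, the result follows.
\end{proof}

It remains to decide when the source is good. We use the following standard forms of Azuma's inequality.

\begin{lemma}[see \cite{JLR,McD}]\label{lem:azuma}
Let $Z$ be a function of $N$ independent variables that changes by at most $a$ when one variable is changed. Alternatively, let $Z$ be a function of a uniformly random permutation of $N$ objects that changes by at most $a$ under a transposition. Then $\Prob(|Z-\E Z|\ge x)\le2\exp(-x^2/(2Na^2))$ for all $x>0$.
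\end{lemma}

Let $X_\lambda$ be a Poisson variable with mean $\lambda$, and define
\[
f(\lambda)=\sum_{r=1}^{b}(d-r)\Prob(X_\lambda=r)=\lambda\,\E\frac{(b-X_\lambda)^+}{X_\lambda+1},\qquad
\lambda_1=\frac dn,\quad\lambda_{t+1}=f(\lambda_t).
\]
The map $f$ appears in~\cite[Lemma~4.5]{BMP}, where its fixed point is used. We need the whole orbit. The ratio $f(\lambda)/\lambda$ decreases strictly from $b$ to $0$, so $f$ has a unique positive fixed point $\lambda^*$. Also $f\le b$ and $b\lambda e^{-\lambda}\le f(\lambda)\le b\lambda$, whence
\begin{equation}\label{early}
\frac{m_t}n\exp\Bigl(-\sum_{u<t}\frac{m_u}n\Bigr)\le\lambda_t\le\frac{m_t}n .
\end{equation}
The derivative $f'(\lambda)=be^{-\lambda}-\Prob(1\le X_\lambda\le b)$ lies in $(-1,b]$. Since $f(\lambda)-\lambda$ has the sign of $\lambda^*-\lambda$, it follows that
\begin{equation}\label{contract}
|f(\lambda)-\lambda^*|<|\lambda-\lambda^*|\qquad(\lambda>0,\ \lambda\ne\lambda^*).
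\end{equation}
Let $t_0=2\lfloor\ell/6\rfloor$. Let $\pi_t(r)$ be the proportion of the edges into $L_t$ that end at a vertex of in-degree $r+1$.

\begin{lemma}\label{lem:density}
\begin{enumerate}
\item For every $\eps>0$ there is $C$ such that $|\lambda_t-\lambda^*|\le\eps$ for all $t\ge\ell+C$ and all large $n$.
\item A.a.s.\ the layers $L_0,\dots,L_{t_0}$ induce a tree and, uniformly in $t_0\le t\le n$ and $0\le r<b$, we have $e_t\ge n^{1/4}$ and $\pi_t(r)=\Prob(X_{\lambda_t}=r)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:repeats}, a.a.s.\ the first $t_0$ layers induce a tree, and then $e_{t_0}=m_{t_0}=\Theta(n^{1/3})$. Put $\rho_t=e_t/n\le b$. Given $e_t\ge n^{1/4}$, the mean of $\pi_t(r)$ is
\[
\Prob\bigl(\Bin(e_t-1,1/n)=r\bigr)=\Prob(X_{\rho_t}=r)+O(1/n).
\]
Moving one edge changes $\pi_t(r)$ by $O(1/e_t)$. By Lemma~\ref{lem:azuma}, with probability $1-o(1/n)$ we have $\pi_t(r)=\Prob(X_{\rho_t}=r)+O(n^{-1/12})$ for all $r<b$. In that case
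\begin{equation}\label{rho}
\rho_{t+1}=\rho_t\sum_{r<b}\pi_t(r)\frac{b-r}{r+1}=f(\rho_t)+O(n^{-1/12}\rho_t).
\end{equation}
The function $f$ is positive on $(0,b]$, and $f(\lambda)/\lambda\to b\ge2$ as $\lambda\to0$. So there is a constant $a>0$ such that $\rho_{t+1}\ge\min\{\rho_t,a\}$, and likewise $\lambda_{t+1}\ge\min\{\lambda_t,a\}$. Hence the bound $e_t\ge n^{1/4}$ persists, and a.a.s.\ all these estimates hold for $t_0\le t\le n$. For (ii) it remains to prove that $\rho_t-\lambda_t=o(1)$ uniformly.

Let $D_t=n|\rho_t-\lambda_t|/m_t$. By~\eqref{early}, $D_{t_0}=O(n^{-2/3})$. By~\eqref{rho} and $|f'|\le b$, we have $D_{t+1}\le D_t+O(n^{-1/12})$. So $\rho_t-\lambda_t=o(1)$ uniformly for $t\le\ell+C$, for any fixed $C$.

By~\eqref{early}, $\lambda_{\lfloor\ell\rfloor}$ is bounded below by a positive constant. From that layer on, both sequences therefore lie in a fixed compact subinterval of $(0,b]$. On this interval, \eqref{contract} shows that $f$ reduces the distance to $\lambda^*$ by a fixed amount whenever that distance is at least $\eps/2$. The error in~\eqref{rho} is $o(1)$. Thus both sequences enter $[\lambda^*-\eps,\lambda^*+\eps]$ by some layer $\ell+C$, and never leave it. This proves both parts.
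\end{proof}

Fix a requirement. Let $Q_t$ be the proportion of the edges into $L_t$ that end at good vertices, so that $Q_j=1$. Define the non-decreasing function
\[
\Phi_{\lambda,k}(q)=\Prob\bigl(\Bin((b-X_\lambda)^+,q)\ge k\bigr).
\]
Suppose that the addresses of depth $t_0$ are declared good independently with probability $q$, and that goodness is propagated up $\T$ according to the requirement. We write $p_t(q)$ for the probability that an address of depth $t\le t_0$ is then good.

\begin{lemma}\label{lem:transfer}
Fix $\eps>0$ and $q\in[0,1]$, and let $t_0<j\le n$. Condition on a profile satisfying Lemma~\ref{lem:density}(ii). The following hold uniformly over all requirements.
\begin{enumerate}
\item With probability $1-O(n^{-3})$, we have $|Q_t-\Phi_{\lambda_t,k_t}(Q_{t+1})|\le\eps$ for all $t_0\le t<j$.
\item The probability that $Q_{t_0}\le q-\eps$ and the source is good is at most $p_0(q)+O(n^{-3})$. The probability that $Q_{t_0}\ge q+\eps$ and the source is not good is at most $1-p_0(q)+O(n^{-3})$.
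\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the matchings from the bottom. The matchings below $L_{t+1}$ determine its good vertices. The out-stubs of $L_t$ matched to these vertices form a uniformly random set of $Q_{t+1}e_{t+1}$ of the $e_{t+1}$ stubs. So the conditional mean of $Q_t$ is
\[
\sum_{r<b}\pi_t(r)\,\Prob\bigl(\Bin(b-r,Q_{t+1})\ge k_t\bigr)+O(1/e_{t+1})=\Phi_{\lambda_t,k_t}(Q_{t+1})+o(1).
\]
A transposition affects at most two vertices of $L_t$, each of in-degree at most $b$. It therefore changes $Q_t$ by at most $2b/e_t$. Since $e_{t+1}\le be_t$ and $e_t\ge n^{1/4}$, part (i) follows from Lemma~\ref{lem:azuma}.

Given the matchings below $L_{t_0}$, the good vertices of $L_{t_0}$ occupy a uniformly random set of $Q_{t_0}m_{t_0}$ addresses. Couple this set with a binomial random set of density $q$ so that the smaller set lies inside the larger. The binomial set has size $(q\pm\eps)m_{t_0}$ with probability $1-O(n^{-3})$, and goodness of the root is an increasing event. This proves (ii).
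\end{proof}

In the remaining proofs we condition on such a profile. The error $\eps$ in Lemma~\ref{lem:transfer} is chosen last, and is small in terms of all other constants. We put $\mu(\lambda)=\E(b-X_\lambda)^+$.

\begin{proof}[Proof of Theorem~\ref{thm:deep}(ii)]
We may assume that $j\ge\ell$. Let $w$ be a large constant, and let $c\le1/(4w)$. The indices $t<j$ with $c_{t+1}=1$ are at least $4w$ apart. Set $k_t=2$ at these indices, and at every multiple of $w$ whose distance from all of them is at least $w$. Set $k_t=1$ elsewhere. The indices with $k_t=2$ are at least $w$ apart. Among any three consecutive multiples of $w$, one has $k_t=c_{t+1}+2$. So Lemma~\ref{lem:potential} applies, with $3w$ in place of $w$, provided that the source is good.

The sequence $(c_1,\dots,c_j)$ changes only when $c$ crosses a fraction with denominator at most $j$. Hence there are $O(n^2)$ requirements to consider. It suffices to show that for each of them the source is good with probability $1-O(n^{-3})$.

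We have $\mu(0)=b>1$ and $\mu(\lambda^*)>f(\lambda^*)/\lambda^*=1$. By~\eqref{early} and Lemma~\ref{lem:density}(i), there are constants $\theta>1$ and $C$ such that $\mu(\lambda_t)\ge\theta^3$ for all but at most $C$ values of $t$. Since $\Phi_{\lambda,1}(q)\ge\mu(\lambda)q(1-q)^b$, there is $q_1>0$ such that
\[
\Phi_{\lambda_t,1}(q)\ge\theta^2\min\{q,q_1\}
\]
outside these exceptional layers. In every layer, $\Phi_{\lambda_t,k}(q)\ge e^{-b}q^k$ for $k\in\{1,2\}$. Put
\[
\nu=e^{-b}/2,\qquad q_2=\nu^Cq_1,\qquad q_3=\nu q_2^2,\qquad q_4=\nu^Cq_3 .
\]
None of these depends on $w$.

By Lemma~\ref{lem:transfer}(i), as long as $Q_{t+1}\ge q_4$ we have $Q_t\ge\nu Q_{t+1}^{k_t}$. If in addition $k_t=1$ and $t$ is not exceptional, then $Q_t\ge\theta\min\{Q_{t+1},q_1\}$. So $r$ upward steps with $k_t=1$, starting from a value $q\ge q_3$, lead to a value of at least $\nu^C\min\{q_1,\theta^{(r-C)^+}q\}$. Take $w$ so large that $\theta^{w-1-C}q_3\ge q_1$. By downward induction from $Q_j=1$, every index $t\ge t_0$ with $k_t=2$ has $Q_{t+1}\ge q_2$ and $Q_t\ge q_3$. Consequently $Q_t\ge q_4$ for all $t\ge t_0$.

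Now write $p_t=p_t(q_4/2)$. Looking at just two children, we see that $1-p_t\le(1-p_{t+1})^2$ if $k_t=1$. If $k_t=2$, then $p_t\ge p_{t+1}^2$, and so $1-p_t\le2(1-p_{t+1})$. The first $w$ upward steps include at most one with $k_t=2$, and hence a run of at least $(w-1)/2$ steps with $k_t=1$. Thus
\[
1-p_{t_0-w}\le2(1-q_4^2/4)^{2^{(w-1)/2}}\le1/16
\]
for large $w$. From there on, $1-p_t\le4(1-p_{t+2})^2\le(1-p_{t+2})^{3/2}$. So $1-p_0\le\exp(-n^{\Omega(1)})$, and Lemma~\ref{lem:transfer}(ii) completes the proof with $a_d=1/(4w)$.
\end{proof}

For the last two parts we use the identity
\begin{equation}\label{fid}
f(\lambda)=d-\lambda-de^{-\lambda}+\E(X_\lambda-d)^+ .
\end{equation}
At $\lambda=d/2-2/3$ it gives $f(\lambda)-\lambda\ge4/3-de^{2/3-d/2}\ge4/3-3e^{-5/6}>0$. Hence $\lambda^*>d/2-2/3$.

\begin{proof}[Proof of Theorem~\ref{thm:deep}(iii)]
Let $c=d/2-1$ and $k_t=c_{t+1}+1$. Then $\{k_t,k_{t+1}\}=\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$, so $k_tk_{t+1}\ge(d^2-1)/4$ and $\max\{k_t,k_{t+1}\}\ge2$. For integers $x$ we have $(x-b)^+\le3^{x-d}$, and therefore $\mu(\lambda)\le b-\lambda+e^{2\lambda}3^{-d}$. As $\mu$ is decreasing, every $\lambda\ge d/2-2/3$ satisfies
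\[
\mu(\lambda)\le\frac d2-\frac13+e^{-4/3}\Bigl(\frac e3\Bigr)^d<\frac d2-\frac18 .
\]
By Lemma~\ref{lem:density}(i), this applies to $\lambda_t$ for all $t\ge\ell+C$, for some constant $C$. Markov's inequality gives $\Phi_{\lambda,k}(q)\le\mu(\lambda)q/k$. So a.a.s., for $\ell+C\le t\le j-2$,
\[
Q_t\le\theta Q_{t+2}+O(\eps),\qquad\text{where }\ \theta=\frac{(d/2-1/8)^2}{(d^2-1)/4}<1 .
\]
Let $q=d^{-4}/4$. If $C_d$ is large enough, then $Q_t\le q/2$ for some even $t\ge\ell$.

In every layer $\Phi_{\lambda,k}(x)\le(dx)^k$. Hence $Q_{t+2}\le q/2$ implies $Q_t\le d^4Q_{t+2}^2+O(\eps)\le q/2$, and we obtain $Q_{t_0}\le q/2$. In the same way $p_t(q)\le d^4p_{t+2}(q)^2\le p_{t+2}(q)/4$ for even $t<t_0$, so $p_0(q)=o(1)$. By Lemma~\ref{lem:transfer}(ii) and~\eqref{greedy}, a.a.s.\ the greens win.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}(iv)]
We may assume that $\eta<1/4$. In this proof $O(\cdot)$ and $o(\cdot)$ refer to $d\to\infty$, uniformly in $z$. Probabilities of events in the DAG are taken as $n\to\infty$ with $d$ fixed and large. Put $y=d\min\{e^{-z},1-e^{-z}\}$ and $\Delta=\sqrt{d\ln d}$, so that $\Gamma=y+\Delta$.

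We first follow the orbit. For $\lambda\le d$, the last term of~\eqref{fid} lies in $[0,\sqrt d\,]$. This gives $\lambda^*=d/2+O(\sqrt d)$ and
\begin{equation}\label{pair}
\lambda_t+\lambda_{t+1}\le d+\sqrt d .
\end{equation}
By~\eqref{early}, $\lambda_{\hat\ell}=z(1+O((1+z)/d))$, and so $de^{-\lambda_{\hat\ell}}=de^{-z}+O(1)$. By~\eqref{fid}, we have $\lambda_{\hat\ell+1}\ge d(1-e^{-\lambda_{\hat\ell}})-\lambda_{\hat\ell}\ge\sqrt d/2$, and then
\[
\lambda_{\hat\ell+1}=d(1-e^{-z})+O(\sqrt d),\qquad\lambda_{\hat\ell+2}=de^{-z}+O(\sqrt d).
\]
The earlier terms are $O(\sqrt d)$. By~\eqref{contract}, the later terms are no further from $\lambda^*$ than $\lambda_{\hat\ell+1}$ is. Hence
\begin{equation}\label{peak}
\lambda_t\le d-y+O(\sqrt d)\quad\text{for all $t$},\qquad\lambda_{t^*}=d-y+O(\sqrt d)
\end{equation}
for some $t^*\in\{\hat\ell+1,\hat\ell+2\}$. Note that $t^*<j$.

For the upper bound, take the constant requirement $k=\lceil(1+\eta)\Gamma\rceil$, and let $q=4d^{-1/2-\eta/2}$. By~\eqref{peak}, $\lambda_{t^*}-(b-k)\ge(1+\eta/2)\Delta$. The Chernoff bound $\Prob(X_\lambda\le\lambda-x)\le e^{-x^2/(2\lambda)}$ gives
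\[
\Phi_{\lambda_{t^*},k}(1)=\Prob(X_{\lambda_{t^*}}\le b-k)\le q/4 .
\]
Since $k\ge\sqrt d$, we have $\binom dkq^{k-1}\le(4ed^{-\eta/2})^k/q\le1/4$. So $\Phi_{\lambda,k}(x)\le\binom dkx^k\le x/4$ for all $\lambda$ and all $x\le q$. By Lemma~\ref{lem:transfer}(i), a.a.s.\ $Q_t\le q/2$ for $t_0\le t\le t^*$. The same estimate gives $p_0(q)\le4^{-t_0}$. Thus a.a.s.\ the source is not good, and $g_j\le\kappa_j\le k-1\le(1+\eta)\Gamma$.

For the lower bound, take the constant requirement $k=\lfloor(1-\eta)\Gamma\rfloor$. Let $k'=\lceil(1-\eta/2)\Gamma\rceil$ and $q_1=1-\eta/4$. By Chebyshev's inequality $\Prob(\Bin(k',q_1)\ge k)=1-o(1)$, and so
\begin{equation}\label{low}
\Phi_{\lambda,k}(q_1)\ge(1-o(1))\,\Prob(X_\lambda\le b-k').
\end{equation}
We claim that a.a.s.\ $Q_{t_0}\ge q_1$.

Suppose first that $y\ge4\Delta/\eta$. By~\eqref{peak}, $b-k'\ge\lambda_t+\Delta/2$ for all $t$. So the right side of~\eqref{low} is $1-o(1)$ in every layer, and downward induction gives $Q_t\ge q_1$ for all $t\ge t_0$.

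Suppose now that $y<4\Delta/\eta$, so that $k=O(\Delta/\eta)$. Let $\bar\lambda=(1+o(1))d$ be the upper bound in~\eqref{peak}. Then $b-k'\ge\bar\lambda-(1-\eta/3)\Delta$. By Stirling's formula,
\[
\Prob(X_{\lambda_t}\le b-k')\ge\Prob\bigl(X_{\bar\lambda}\le\bar\lambda-(1-\eta/3)\Delta\bigr)=d^{-(1-\eta/3)^2/2+o(1)}\ge2q_2,
\]
where $q_2=\frac12d^{-1/2+\eta/4}$. So $\Phi_{\lambda_t,k}(q_1)\ge\frac32q_2$ in every layer. Call $t$ \emph{crowded} if $\lambda_t>2d/3$. If $t$ is not crowded, then $b-X_{\lambda_t}\ge d/4$ with probability $1-o(1)$. As $k=o(dq_2)$, this gives $\Phi_{\lambda_t,k}(q_2)=1-o(1)$. By~\eqref{pair}, no two consecutive layers are crowded. Downward induction now shows that $Q_t\ge q_2$ in crowded layers and $Q_t\ge q_1$ in all others. The layer $t_0$ is not crowded, so the claim holds.

Finally, write $p_t=p_t(1-\eta/3)$. An address that is not good has at least $b-k+1\ge d/3$ children that are not good. Since $\eta/3<1/12$,
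\[
1-p_t\le2^d(1-p_{t+1})^{d/3}\le(1-p_{t+1})/2\qquad(t<t_0).
\]
By Lemma~\ref{lem:transfer}(ii), a.a.s.\ the source is good. Part (i) then gives $g_j\ge k-2\ge(1-2\eta)\Gamma$. Replacing $\eta$ by $\eta/2$ completes the proof.
\end{proof}

\section{Further directions}

Theorem~\ref{thm:shallow} does not describe the transitions of bounded width at the jumps $x_i\ell$. Theorem~\ref{thm:deep}(i) leaves a gap of $1$, which matters for small $d$. Lemma~\ref{lem:potential} needs a spare edge only occasionally, so the exact value may be accessible through the maps $\Phi_{\lambda,k}$. In particular, we do not know whether the oscillation in $n$ already occurs for $d=3$. The range in which $j$ has order $n$ or more is also open: is $g_j$ of order $n/j$ there? Finally, the power law model of~\cite{BMP} has unbounded degrees, and our sparsity argument does not apply to it as it stands.

\end{document}
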